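# Hamiltonian Expression of Curvature Tensors beyond the Initial 3-Space: the Petrov Type and the Riemann Tensor of Algebraically Special Space-Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamiltonian Riemann tensor of Lusanna and Villani gives the on-shell curvature at the points of one 3-space. We show that, for algebraically special vacuum fields, it also fixes the curvature at all other times through explicit formulas. If a field of null directions on a Cauchy surface is shear-free and is a repeated principal direction there, it extends without caustics to a congruence with the same properties in the whole development. The Riemann tensor along each ray is then a rational function of the affine parameter, whose coefficients are local phase-space functions. Petrov types III and N are preserved with no further condition, type II needs one secondary constraint, and type D needs two. The propagation theorem also holds with an aligned non-null electromagnetic field.

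## I. INTRODUCTION

In canonical gravity a state is a 3-metric together with an extrinsic curvature, subject to the super-Hamiltonian and super-momentum constraints. Lusanna and Villani [1] wrote the 4-Riemann tensor as a phase-space function plus terms that vanish by Einstein's equations. They also built Hamiltonian null tetrads from the unit normal and the shift. In Ref. [2] they obtained the Weyl scalars and the Weyl eigenvalues in the same way.

These formulas hold at one instant. To find the curvature at a later time, or even its Petrov type, one must first solve the Hamilton equations. It is therefore natural to ask when the Hamiltonian curvature of one 3-space decides the Petrov type of the space-time.

Answers are known in particular cases. Bonilla and Senovilla [3] proved that the vanishing of the Weyl tensor propagates causally in vacuum. García-Parrado and Valiente Kroon [4] used Killing spinors to treat type D and the type N fields that carry a solution of the twistor equation. García-Parrado [5] gave necessary and sufficient conditions for type D. The simplest such conditions are those of Gasperín and Williams [6], who showed that type D persists near the initial surface exactly when both principal directions are shear-free on it. The type N and D results rest on Killing spinors or Killing vectors, which a general algebraically special field does not have. We know of no corresponding result for type II, for type III or for general type N.

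In this paper we treat all these types, in the whole development and with any cosmological constant. We replace the direction of the shift in the tetrad of Ref. [1] with a direction selected by the curvature, and obtain the following.

1. Three complex conditions on one 3-space, $\Psi_0=\Psi_1=\sigma=0$, are necessary and sufficient for a field of null directions to generate a shear-free congruence of repeated principal directions covering the space-time (Theorem 1).
2. Under these conditions the Riemann tensor at every event has a closed expression in the initial data (Theorem 2).
3. For types III and N the condition on the shear follows from the constraints (Theorem 3).
4. The first result extends to aligned non-null Einstein–Maxwell fields (Theorem 4).

Several ingredients are classical. The homogeneous Newman–Penrose equations of Section III B also underlie the Goldberg–Sachs theorem [7,8] and Teukolsky's decoupling [9]. Integration along shear-free rays is a standard tool for exact solutions [10,11]. Baird and Wood [12] extended shear-free data on a flat slice to a neighbourhood in Minkowski space. The space of null geodesics and its skies were studied by Low [13], and positivity of intersections is an idea from the theory of pseudo-holomorphic curves [14]. What we add is the use of these tools in the Cauchy problem for Einstein's equations, in particular the proof that the rays can neither focus nor cross inside the development.

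Section II collects the kinematical material. Section III proves the propagation theorem. Section IV derives the Riemann tensor and the Petrov type of the development, and Section V adds the electromagnetic field. After the Conclusions, Appendix A shows that two of the hypotheses cannot be removed.

## II. THE HAMILTONIAN WEYL TENSOR: THE KINEMATICAL BACKGROUND

Here we fix the conventions and note two consequences of the Bianchi identities. The signature is $(-+++)$, the Newman–Penrose notation is that of Ref. [11], and all fields are smooth.

### A. The Cauchy Data

Let $\Sigma$ be a connected oriented 3-manifold without boundary. Let $g_{ij}$, $K_{ij}$ solve the vacuum constraints with cosmological constant $\Lambda$. No completeness or fall-off is assumed. We denote by $M$ any globally hyperbolic development, for instance the maximal one. The future unit normal is $n$, and $K_{ij}=-\nabla_i n_j$.

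On the constraint surface the Hamiltonian Riemann tensor of Ref. [1] is equivalent, by the Gauss and Codazzi equations, to the symmetric trace-free tensor

$$
\mathcal Q_{ij}={}^3R_{ij}+K\,K_{ij}-K_{ih}K^h{}_j-\tfrac23\Lambda\, g_{ij}-i\,\varepsilon_i{}^{hp}\;{}^3\nabla_hK_{pj}. \tag{2.1}
$$

Its expression in the York basis follows from Eqs. (2.10) and (2.11) of Ref. [1]. The Riemann and Weyl tensors are related by

$$
{}^4R_{ABCD}={}^4C_{ABCD}+\tfrac{\Lambda}{3}\left({}^4g_{AC}\,{}^4g_{BD}-{}^4g_{AD}\,{}^4g_{BC}\right). \tag{2.2}
$$

### B. Null Tetrads

Given a unit vector field $s$ on $\Sigma$, complete it locally to a positive orthonormal triad $(e_1,e_2,s)$ and set

$$
k=\frac{n+s}{\sqrt2},\qquad l=\frac{n-s}{\sqrt2},\qquad m=\frac{e_1+ie_2}{\sqrt2}. \tag{2.3}
$$

The vector $m$ is defined up to a phase. In Ref. [1], $s$ is the direction of the shift; here it is left free. The Weyl scalars are

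$$
\Psi_0=\mathcal Q(m,m),\quad \Psi_1=-\frac{\mathcal Q(s,m)}{\sqrt2},\quad \Psi_2=\frac{\mathcal Q(s,s)}2,\quad \Psi_3=\frac{\mathcal Q(s,\bar m)}{\sqrt2},\quad \Psi_4=\mathcal Q(\bar m,\bar m). \tag{2.4}
$$

The derivatives along $k,l,m,\bar m$ are $D,\Delta,\delta,\bar\delta$. The operators $\delta$, $\bar\delta$ and $D-\Delta=\sqrt2\,s$ are tangent to $\Sigma$. The following spin coefficients are therefore independent of how the tetrad is extended off $\Sigma$:

$$
\begin{aligned}
\sigma&=\tfrac1{\sqrt2}\,m^im^j\,(K_{ij}-{}^3\nabla_js_i), &\rho&=\tfrac1{\sqrt2}\,m^i\bar m^j\,(K_{ij}-{}^3\nabla_js_i),\\
\lambda&=-\tfrac1{\sqrt2}\,\bar m^i\bar m^j\,(K_{ij}+{}^3\nabla_js_i), &\tau-\kappa&=-m^is^j\,(K_{ij}-{}^3\nabla_js_i),\\
\alpha+\bar\beta&=-K(s,\bar m), &\alpha-\bar\beta&=\bar m^i\bar m^j\;{}^3\nabla_jm_i .
\end{aligned}\tag{2.5}
$$

None of these quantities involves the lapse or the shift.

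The principal null directions correspond to the roots of

$$
\Psi_0+4\Psi_1z+6\Psi_2z^2+4\Psi_3z^3+\Psi_4z^4. \tag{2.6}
$$

The direction $k$ is a repeated one when $\Psi_0=\Psi_1=0$; we include in this the case of vanishing Weyl tensor. The invariants are

$$
\begin{aligned}
I&=\tfrac12\operatorname{tr}\mathcal Q^2=\Psi_0\Psi_4-4\Psi_1\Psi_3+3\Psi_2^2,\\
J&=-\tfrac16\operatorname{tr}\mathcal Q^3=\Psi_0\Psi_2\Psi_4+2\Psi_1\Psi_2\Psi_3-\Psi_2^3-\Psi_0\Psi_3^2-\Psi_1^2\Psi_4 .
\end{aligned}\tag{2.7}
$$

A point is algebraically special when $\mathcal D=I^3-27J^2$ vanishes. It is of type III, N or O when $I=J=0$, that is, when $\mathcal Q^3=0$.

### C. The Bianchi Identities

We need seven of the vacuum Bianchi identities [8,11]:

$$
\begin{aligned}
D\Psi_1-\bar\delta\Psi_0&=(\pi-4\alpha)\Psi_0+2(2\rho+\epsilon)\Psi_1-3\kappa\Psi_2, &&\text{(a)}\\
\Delta\Psi_0-\delta\Psi_1&=(4\gamma-\mu)\Psi_0-2(2\tau+\beta)\Psi_1+3\sigma\Psi_2, &&\text{(b)}\\
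D\Psi_2-\bar\delta\Psi_1&=-\lambda\Psi_0+2(\pi-\alpha)\Psi_1+3\rho\Psi_2-2\kappa\Psi_3, &&\text{(c)}\\
\Delta\Psi_1-\delta\Psi_2&=\nu\Psi_0+2(\gamma-\mu)\Psi_1-3\tau\Psi_2+2\sigma\Psi_3, &&\text{(d)}\\
D\Psi_3-\bar\delta\Psi_2&=-2\lambda\Psi_1+3\pi\Psi_2+2(\rho-\epsilon)\Psi_3-\kappa\Psi_4, &&\text{(e)}\\
\Delta\Psi_2-\delta\Psi_3&=2\nu\Psi_1-3\mu\Psi_2+2(\beta-\tau)\Psi_3+\sigma\Psi_4, &&\text{(f)}\\
D\Psi_4-\bar\delta\Psi_3&=-3\lambda\Psi_2+2(2\pi+\alpha)\Psi_3+(\rho-4\epsilon)\Psi_4. &&\text{(g)}
\end{aligned}\tag{2.8}
$$

Suppose that $\Psi_0=\Psi_1=0$ on $\Sigma$. Then $D\Psi_0=\Delta\Psi_0$ and $\delta\Psi_1=0$ there, and Eq. (2.8b) gives

$$
n(\Psi_0)=3\sqrt2\,\sigma\,\Psi_2 \tag{2.9}
$$

for every extension of the tetrad.

Suppose further that $\Psi_2=0$ on an open set $O\subset\Sigma$. The difference (d) − (a) contains only tangential derivatives and reduces to $\sigma\Psi_3=0$. On the interior of the zero set of $\Psi_3$ in $O$, the difference (f) − (c) reduces in the same way to $\sigma\Psi_4=0$. So $\sigma\mathcal Q=0$ on a dense subset of $O$, and continuity gives the following.

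**Lemma 1.** *If $\Psi_0=\Psi_1=\Psi_2=0$ on an open subset of $\Sigma$, then $\sigma\mathcal Q=0$ there.*

## III. THE PROPAGATION OF A REPEATED PRINCIPAL DIRECTION

Throughout this Section, $s$ is a unit vector field on $\Sigma$ such that

$$
\mathcal Q(m,m)=0,\qquad \mathcal Q(s,m)=0,\qquad m^im^j\,(K_{ij}-{}^3\nabla_js_i)=0, \tag{3.1}
$$

that is, $\Psi_0=\Psi_1=\sigma=0$ on $\Sigma$. We call *rays* the inextendible affinely parametrized null geodesics $\Gamma_x(r)$ with $\Gamma_x(0)=x\in\Sigma$ and $\dot\Gamma_x(0)=k(x)$. We work in $J^+(\Sigma)$; the past is treated by time reversal.

### A. Skies and Regular Points

Let $\mathcal S\to M$ be the bundle of future null directions. Its fibre $\mathcal S_q$, the sky of $q$, is a Riemann sphere. At a direction $k'$, a variation $dk'$ has the complex-linear coordinate $m'\cdot dk'$, where $(k',l',m',\bar m')$ is oriented like the tetrad (2.3).

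Every inextendible null geodesic crosses $\Sigma$ exactly once, transversally, at a point $x$ and in a direction $n+v$ with $v$ a unit vector. This defines a smooth submersion of $\mathcal S$ onto the unit sphere bundle of $\Sigma$, constant along the geodesic flow.

Let $Z\subset\mathcal S$ be the set where $v=s(x)$. It is a closed 4-dimensional submanifold, formed by the tangent directions of the rays. In a neighbourhood of $Z$, it is the zero set of the submersion

$$
f=m(x)\cdot v. \tag{3.2}
$$

The function $f$ is defined up to a phase, so it orients the normal bundle of $Z$.

Each sky is compact and oriented, and thus has an intersection number with $Z$. By homotopy invariance this number is independent of $q$. Evaluating it at $q\in\Sigma$, we find

$$
\mathcal S_q\cdot Z=1\qquad\text{for every } q\in M. \tag{3.3}
$$

Call $q$ *regular* if $\mathcal S_q$ meets $Z$ in exactly one point and does so transversally. Transversality means that the projection $Z\to M$ is a local diffeomorphism at that point. This projection is proper, because $Z$ is closed and the skies are compact. The set $U$ of regular points is therefore open. It contains $\Sigma$, and on it the rays form a smooth geodesic congruence. Our aim is to prove $U=M$.

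### B. Propagation through Regular Points

Let $q\in I^+(\Sigma)$, and suppose that the compact set $C=J^-(q)\cap J^+(\Sigma)$ lies in $U$. Choose a Cauchy temporal function $t$ with $\Sigma=\{t=0\}$ [15]. On each level set use the tetrad (2.3), with $k$ along the rays. Then $\kappa=0$, and the Sachs equation is

$$
D\sigma=(\rho+\bar\rho+3\epsilon-\bar\epsilon)\,\sigma+\Psi_0. \tag{3.4}
$$

Together with Eqs. (2.8a,b), this is a linear homogeneous system for $(\Psi_0,\Psi_1,\sigma)$. Consider the current

$$
P=\left(|\Psi_0|^2\,l+|\Psi_1|^2\,k-\bar\Psi_0\Psi_1\,m-\Psi_0\bar\Psi_1\,\bar m\right)+|\sigma|^2\,k, \tag{3.5}
$$

which is independent of the phase of $m$. The vector in brackets is future null or zero, so $P$ is future causal or zero. Its density on the level sets is $e=-P\cdot n=(|\Psi_0|^2+|\Psi_1|^2+|\sigma|^2)/\sqrt2$.

The terms of $\nabla\cdot P$ that contain derivatives of the unknowns are

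$$
2\operatorname{Re}\left[\bar\Psi_0(\Delta\Psi_0-\delta\Psi_1)+\bar\Psi_1(D\Psi_1-\bar\delta\Psi_0)+\bar\sigma D\sigma\right].
$$

By Eqs. (2.8a,b) and (3.4), $|\nabla\cdot P|\le c\,e$ on $C$ for some constant $c$.

Apply the divergence theorem to $C\cap\{t\le T\}$. The lateral boundary is an achronal Lipschitz hypersurface, through which the outgoing flux of $P$ is non-negative. Hence $\mathcal E(T)=\int_{C\cap\{t=T\}}e$ satisfies

$$
\mathcal E(T)\le\mathcal E(0)+c'\int_0^T\mathcal E(t)\,dt .
$$

Since $\mathcal E(0)=0$ by Eq. (3.1), Gronwall's inequality gives the following.

**Lemma 2.** *If $J^-(q)\cap J^+(\Sigma)\subset U$, then $\Psi_0=\Psi_1=\sigma=0$ on this set.*

### C. The Function $f$ on a Sky

Let $q=\Gamma_x(r)$ with $r>0$, and suppose that $\Psi_0=0$ along $\Gamma_x$ between $x$ and $q$. The point $q$ need not be regular. We compute the differential of $f|_{\mathcal S_q}$ at the direction of $\Gamma_x$.

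Vary $\Gamma_x$ through null geodesics that pass through $q$. Parametrize them affinely so that each meets $\Sigma$ at parameter $0$ and $q$ at parameter $r$. The Jacobi field $Y$ of the variation has $Y(r)=0$. The product $Y\cdot\dot\Gamma_x$ is constant, hence zero. Since $Y(0)$ is tangent to $\Sigma$, it is orthogonal to $s$.

Transport $m$ parallelly and put $\zeta=m\cdot Y$. Then $Y(0)=\zeta(0)\,\bar m+\bar\zeta(0)\,m$. The Jacobi equation is

$$
\zeta''=-\Phi_{00}\,\zeta-\Psi_0\,\bar\zeta=0. \tag{3.6}
$$

Thus $\zeta(r')=a\,(r'-r)$, where $a=m\cdot Y'(r)$ is the complex coordinate of the variation on the tangent plane of $\mathcal S_q$.

Write $f=m\cdot(v-s)$ and differentiate at $v=s$. A subscript $0$ on a spin coefficient denotes its value at $x$. We get

$$
\frac{df}{\sqrt2}=m\cdot Y'(0)-m\cdot\nabla_{Y(0)}k=\zeta'(0)+\rho_0\,\zeta(0)+\sigma_0\,\bar\zeta(0)=(1-r\rho_0)\,a, \tag{3.7}
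$$

because $\sigma_0=0$. This proves the following.

**Lemma 3.** *If $\Psi_0=0$ along a ray between $\Sigma$ and $q$, then the differential of $f|_{\mathcal S_q}$ at that ray is complex-linear. It is nonzero exactly when $1-r\rho_0\ne0$.*

### D. Absence of Caustics and Crossings

Assume that some $p_0\in J^+(\Sigma)$ is not regular. We reach a contradiction in four steps.

*Step 1: a first non-regular point.* Take $p_1\in I^+(p_0)$, and let $d$ be the Lorentzian distance. In a globally hyperbolic space-time, $d$ is continuous, obeys the reverse triangle inequality, and is realized by geodesics [16].

On the compact set $(J^-(p_1)\cap J^+(\Sigma))\setminus U$, the function $d(\cdot,p_1)$ has a maximum $d_*>0$, attained at some $p\in I^+(\Sigma)$. The set

$$
W=\{q\in J^+(\Sigma):\ d(q,p_1)>d_*\}
$$

lies in $U$. If it contains $q$, it contains $J^-(q)\cap J^+(\Sigma)$. By Lemma 2, $\Psi_0=0$ on $W$.

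Choose $p'$ close to $p$ on a maximizing timelike geodesic from $p$ to $p_1$. Near $p$ the function $d(\cdot,p')$ is smooth with timelike gradient. Its level set through $p$ is a piece of spacelike hypersurface $H\subset I^+(\Sigma)$.

Let $q\in H$, and let $q'\ne q$ lie in $J^-(q)\cap J^+(\Sigma)$. Then $d(q',p')>d(q,p')=d(p,p')$, so

$$
d(q',p_1)\ge d(q',p')+d(p',p_1)>d_* .
$$

Therefore

$$
\left(J^-(q)\cap J^+(\Sigma)\right)\setminus\{q\}\subset W\qquad\text{for every } q\in H. \tag{3.8}
$$

In particular, Lemma 3 applies to every ray through every point of $H$.

*Step 2: a Cauchy–Riemann inequality.* Fix a point of $Z\cap\mathcal S_p$. Near it, use coordinates $(q,w)$ on $\mathcal S$, with $w$ holomorphic on each sky.

The restriction $\mathcal S|_H$ is transverse to the geodesic flow, along which $f$ is constant. So $f$ is a submersion on $\mathcal S|_H$, and $\operatorname{Re}f$, $\operatorname{Im}f$ can be taken as two local coordinates there. By Step 1, the smooth function $\partial f/\partial\bar w$ vanishes wherever these two coordinates vanish. Locally on $\mathcal S|_H$, and hence on $\mathcal S_p$, it follows that

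$$
\left|\partial f/\partial\bar w\right|\le c\,|f|. \tag{3.9}
$$

The similarity principle [17] states that a $C^1$ function on a disc satisfying Eq. (3.9) is locally of the form $f=e^{h}G$, with $h$ continuous and $G$ holomorphic. So there are two possibilities at each point of $Z\cap\mathcal S_p$:

- $f$ vanishes on a neighbourhood of the point in $\mathcal S_p$;
- the zero is isolated and has positive index, and the index is $1$ only if the intersection is transversal.

The non-isolated zeros form an open and closed subset of the sphere. Hence either $\mathcal S_p\subset Z$, or $Z\cap\mathcal S_p$ is finite.

*Step 3: the finite case.* The indices are positive, and by Eq. (3.3) their sum is $1$. There is then exactly one intersection, and it is transversal. This makes $p$ regular, contrary to its choice.

*Step 4: the case $\mathcal S_p\subset Z$.* Now every null geodesic through $p$ is a ray. In normal coordinates at $p$, consider the small spacelike ball $B=\{x^0=-\varepsilon,\ |\vec x|\le\varepsilon\}$. By Eq. (3.8), $B\subset U$.

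Projecting the direction of the rays orthogonally onto $B$ gives a continuous vector field without zeros. On $\partial B$ the rays are the generators of the past light cone of $p$. They are orthogonal to $\partial B$, so the projected field is everywhere transverse to $\partial B$. The Poincaré–Hopf theorem excludes such a field on a ball.

Both cases are impossible, and $U=M$. Lemma 2 then gives $\Psi_0=\Psi_1=\sigma=0$ everywhere, and Lemma 3 gives $1-r\rho_0\neq0$.

### E. The Propagation Theorem

Conversely, let $k$ extend to a smooth field of repeated principal directions near $\Sigma$. Then Eq. (2.9) gives $\sigma\Psi_2=0$ on $\Sigma$, and Lemma 1 gives $\sigma\mathcal Q=0$ on the interior of the zero set of $\Psi_2$. By continuity $\sigma\mathcal Q=0$ on all of $\Sigma$. If $\mathcal Q\ne0$ on a dense set, Eq. (3.1) follows. We have proved:

**Theorem 1.** *For a unit vector field $s$ on $\Sigma$, the following are equivalent.*

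*(i) The conditions (3.1) hold on $\Sigma$.*

*(ii) The map $(x,r)\mapsto\Gamma_x(r)$ is a diffeomorphism from its domain onto $M$, and the rays form a shear-free congruence of repeated principal null directions.*

*If $\mathcal Q\neq0$ on a dense subset of $\Sigma$, they are also equivalent to:*

*(iii) $k$ extends to a smooth field of repeated principal null directions on some neighbourhood of $\Sigma$.*

*When (i) holds, $1-r\rho_0\neq0$ at every point of $M$.*

Statement (ii) does not single out a slicing. The data that admit a solution $s$ of Eq. (3.1) therefore form a subset of the constraint surface that is preserved by the evolution, for every lapse and shift. Also, if $\rho_0$ is real and nonzero at one point, the ray through that point cannot reach $r=1/\rho_0$, so $M$ is null geodesically incomplete.

## IV. THE RIEMANN TENSOR AND THE PETROV TYPE OF THE DEVELOPMENT

We now use Theorem 1 to carry the Hamiltonian curvature from $\Sigma$ to all of $M$.

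### A. The Riemann Tensor

Assume Eq. (3.1). Use $(x,r)$ as coordinates on $M$, and transport the tetrad (2.3) parallelly along the rays. Then $D=\partial_r$ and $\kappa=\epsilon=\pi=\sigma=\Psi_0=\Psi_1=0$. The Ricci identities and the commutators [11] give

$$
D\rho=\rho^2,\qquad D(\alpha,\bar\beta,\lambda)=\rho\,(\alpha,\bar\beta,\lambda),\qquad \bar\delta D-D\bar\delta=(\alpha+\bar\beta)D-\rho\,\bar\delta. \tag{4.1}
$$

Let $\psi_2,\psi_3,\psi_4$ be the Weyl scalars (2.4) on $\Sigma$, and let $\bar\delta_0=\bar m^i\partial_i$ on $\Sigma$. Define

$$
\chi=1-r\rho_0,\qquad y=r/\chi,\qquad b=(\bar\delta_0-\alpha_0-\bar\beta_0)\rho_0 . \tag{4.2}
$$

By Theorem 1, $\chi$ has no zeros. The first equations in (4.1) give $(\rho,\alpha,\bar\beta,\lambda)=\chi^{-1}(\rho_0,\alpha_0,\bar\beta_0,\lambda_0)$. Applying the commutator to $x^i$ and to $r$, we find

$$
\bar\delta=\chi^{-1}X,\qquad X=\bar\delta_0-(\alpha_0+\bar\beta_0)\,r\,\partial_r. \tag{4.3}
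$$

Direct differentiation gives

$$
X\chi=-rb,\qquad Xy=-(\alpha_0+\bar\beta_0)y+by^2,\qquad \partial_ry=\chi^{-2},\qquad \chi^{-1}=1+\rho_0y .
$$

Equation (2.8c) yields $\Psi_2=\chi^{-3}\psi_2$. Put $\Psi_3=\chi^{-2}P_3$ and $\Psi_4=\chi^{-1}P_4$. With $d/dy=\chi^2\partial_r$, Eqs. (2.8e,g) become

$$
\frac{dP_3}{dy}=\bar\delta_0\psi_2+3by\,\psi_2,\qquad \frac{dP_4}{dy}=(X+2\alpha_0+2by)P_3-3\lambda_0\psi_2\,(1+\rho_0y). \tag{4.4}
$$

Both right-hand sides are polynomials in $y$, and integration gives the result.

**Theorem 2.** *Under the conditions (3.1), the Riemann tensor at every point $\Gamma_x(r)$ of $M$ is given by Eq. (2.2), with the following Weyl scalars in the parallelly transported tetrad:*

$$
\begin{aligned}
\Psi_0&=\Psi_1=0,\qquad \Psi_2=\chi^{-3}\psi_2,\\
\Psi_3&=\chi^{-2}\left(\psi_3+y\,\bar\delta_0\psi_2+\tfrac32\,y^2\,b\,\psi_2\right),\\
\Psi_4&=\chi^{-1}\left(\psi_4+c_1y+c_2y^2+c_3y^3+c_4y^4\right),
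\end{aligned}\tag{4.5}
$$

*where*

$$
\begin{aligned}
c_1&=(\bar\delta_0+2\alpha_0)\psi_3-3\lambda_0\psi_2,\\
c_2&=\tfrac12(\bar\delta_0+\alpha_0-\bar\beta_0)\,\bar\delta_0\psi_2+b\,\psi_3-\tfrac32\lambda_0\rho_0\psi_2,\\
c_3&=\tfrac12\psi_2\,(\bar\delta_0-2\bar\beta_0)\,b+\tfrac32\,b\,\bar\delta_0\psi_2,\\
c_4&=\tfrac32\,b^2\psi_2 .
\end{aligned}\tag{4.6}
$$

By Eqs. (2.1), (2.4) and (2.5), every coefficient is a local function of $g$, $K$ and the triad at $x$. At $r=0$ we recover the vacuum Hamiltonian Riemann tensor of Ref. [1]. The Weyl invariants of Ref. [2] are now known at all times:

$$
I=3\psi_2^2\,\chi^{-6},\qquad J=-\psi_2^3\,\chi^{-9}.
$$

### B. Types III and N

Suppose that $\mathcal Q^3=0$ and $\mathcal Q\ne0$ at every point of $\Sigma$. Each point then has a unique principal direction of multiplicity at least three. We first show that it is smooth, even where the type changes from III to N.

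Choose a local tetrad with $\Psi_4\ne0$. Divide the quartic (2.6) by $\Psi_4$, and remove its cubic term by a smooth shift of $z$. It becomes

$$
(z-a)^3(z+3a)=z^4-6a^2z^2+8a^3z-3a^4 .
$$

Hence $a^2$ and $a^3$ are smooth. Joris's theorem states that a function whose square and cube are smooth is itself smooth, and it holds for complex-valued functions of several variables [18]. So $a$ is smooth.

For the corresponding field $s$ we have $\Psi_0=\Psi_1=\Psi_2=0$, and Lemma 1 gives $\sigma=0$. Theorem 2 therefore applies with $\psi_2=0$. It gives $\Psi_2=0$ and $\Psi_3=\chi^{-2}\psi_3$. If $\psi_3\equiv0$, it also gives $\Psi_4=\chi^{-1}\psi_4$.

### C. Types II and D

Suppose that every point of $\Sigma$ is of type II. The double root of the quartic (2.6) is a simple root of its derivative, so it defines a smooth field $s$. For this field $\Psi_2\ne0$ and $3\Psi_2\Psi_4-2\Psi_3^2\ne0$.

Differentiating Eqs. (2.7) at $\Psi_0=\Psi_1=0$ gives

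$$
d\mathcal D=27\,\Psi_2^3\,(3\Psi_2\Psi_4-2\Psi_3^2)\,d\Psi_0 .
$$

By Eq. (2.9),

$$
n(\mathcal D)=81\sqrt2\;\sigma\,\Psi_2^4\,(3\Psi_2\Psi_4-2\Psi_3^2). \tag{4.7}
$$

So $n(\mathcal D)$ is a phase-space function, and it vanishes exactly when $\sigma$ does.

When $\sigma=0$, Eq. (4.5) shows that $\Psi_2$ has no zeros in $M$. The type D points of a ray are the zeros of $3\psi_2P_4-2P_3^2$. In this polynomial the $y^4$ terms cancel and the constant term is nonzero. Since $y$ is an injective function of $r$, a ray has at most three such points.

Suppose instead that every point of $\Sigma$ is of type D. The two double roots are locally smooth. If they are interchanged along some loop, we pass to a double cover of $\Sigma$ and of $M$.

If both directions are shear-free on $\Sigma$, Theorem 1 gives two congruences of repeated principal directions, and $\Psi_2$ has no zeros. The two directions cannot agree at any event, for they would then agree along the common geodesic back to $\Sigma$. So $M$ is of type D. Conversely, if $M$ is of type D near $\Sigma$, Theorem 1(iii) applies to both directions.

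Collecting the results of Subsections B and C, we have:

**Theorem 3.**

*(a) If $\mathcal Q^3=0$ and $\mathcal Q\neq0$ at every point of $\Sigma$, then $I=J=0$ on $M$. If the data are everywhere of type III, or everywhere of type N, then $M$ is everywhere of that type.*

*(b) If the data are everywhere of type II, then $M$ is everywhere algebraically special if and only if $n(\mathcal D)=0$ on $\Sigma$. In that case $M$ is of type II, except for at most three points of type D on each ray.*

*(c) If the data are everywhere of type D, then $M$ is everywhere of type D if and only if both principal directions are shear-free on $\Sigma$.*

For $\Lambda=0$ and in a neighbourhood of $\Sigma$, part (c) is Proposition 1 of Ref. [6]. In Dirac's terminology, requiring that the Petrov type be preserved in time produces no secondary constraint in case (a), one complex secondary constraint in case (b), and two in case (c). No further constraints arise.

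## V. THE ELECTROMAGNETIC FIELD

We now let $M$ be a development of source-free Einstein–Maxwell data, with Maxwell scalars $\phi_0,\phi_1,\phi_2$. The $\Psi$'s are still phase-space functions [1,2]. Assume that, in the tetrad (2.3) on $\Sigma$,

$$
\phi_0=0,\qquad\phi_1\ne0,\qquad \Psi_0=\Psi_1=\sigma=0,\qquad \delta\phi_1=2(\tau-\kappa)\,\phi_1. \tag{5.1}
$$

By Eq. (2.5), these conditions involve only the Cauchy data.

Where the Maxwell field is non-null, its principal directions are smooth. Take a tetrad with $k$ along one of them, so that $\phi_0\equiv0$ and $\Phi_{00}=\Phi_{01}=\Phi_{02}=0$. Two of Maxwell's equations are then

$$
D\phi_1=2\rho\phi_1-\kappa\phi_2,\qquad \delta\phi_1=2\tau\phi_1-\sigma\phi_2. \tag{5.2}
$$

Comparing the second with Eq. (5.1) gives $\kappa=0$ on $\Sigma$.

Write $\simeq$ for equality modulo terms linear in $\kappa,\sigma,\Psi_0,\Psi_1$ and their conjugates, with smooth coefficients. The Ricci and Bianchi identities and the commutator [11] give

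$$
\begin{aligned}
&D\sigma-\delta\kappa\simeq0,\qquad D\Psi_1-\bar\delta\Psi_0\simeq0,\qquad \Delta\Psi_0-\delta\Psi_1\simeq0,\\
&\delta\rho-\bar\delta\sigma\simeq(\bar\alpha+\beta)\rho+(\rho-\bar\rho)\tau,\qquad D\tau-\Delta\kappa\simeq(\tau+\bar\pi)\rho+(\epsilon-\bar\epsilon)\tau,\\
&(\delta D-D\delta)\phi_1\simeq(\bar\alpha+\beta-\bar\pi)D\phi_1-(\bar\rho+\epsilon-\bar\epsilon)\,\delta\phi_1 .
\end{aligned}\tag{5.3}
$$

Insert Eqs. (5.2) in the last line and use $D\sigma-\delta\kappa\simeq0$. After division by $2\phi_1$,

$$
\delta\rho-D\tau\simeq(\bar\alpha+\beta-\bar\pi)\rho-(\bar\rho+\epsilon-\bar\epsilon)\tau .
$$

Comparison with the second line of Eq. (5.3) yields

$$
\Delta\kappa-\bar\delta\sigma\simeq0. \tag{5.4}
$$

Equation (5.4) and the first line of Eq. (5.3) form a homogeneous system for $(\kappa,\sigma,\Psi_0,\Psi_1)$. The estimate of Section III B applies to it, once the last term of Eq. (3.5) is replaced by the future null current

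$$
|\kappa|^2\,l+|\sigma|^2\,k-\kappa\bar\sigma\,m-\bar\kappa\sigma\,\bar m .
$$

To recover Lemma 2, let $C=J^-(q)\cap J^+(\Sigma)\subset U$. Let $T\le t(q)$ be the largest time such that the rays satisfy $\phi_0=\sigma=\Psi_0=\Psi_1=0$ on $C\cap\{t\le T\}$.

On this compact set $D\phi_1=2\rho\phi_1$, so $\phi_1\neq0$. The direction of the rays therefore extends from it to a smooth principal direction of the Maxwell field on a neighbourhood of $C\cap\{t\le T+\varepsilon\}$, for some $\varepsilon>0$. The estimate gives $\kappa=\sigma=\Psi_0=\Psi_1=0$ for this direction on $C\cap\{t\le T+\varepsilon\}$. Its integral curves there are geodesics that leave $\Sigma$ along $k$, so they are the rays. Hence $T=t(q)$.

Lemma 3 is unchanged, because $\Phi_{00}=0$ along the rays. Section III D uses only Lemmas 2 and 3, so it applies as it stands. The necessity of Eq. (5.1) follows from Eq. (5.2).

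**Theorem 4.** *The conditions (5.1) hold on $\Sigma$ if and only if the rays form a smooth shear-free congruence covering $M$ once, whose direction is everywhere a principal direction of a non-null Maxwell field and a repeated principal direction of the Weyl tensor.*

## VI. CONCLUSIONS

Once the null tetrad is adapted to the curvature, the Hamiltonian Riemann tensor and its first spatial derivatives decide whether a field of repeated principal directions persists in the whole development. When it does, Eqs. (4.5) extend the Hamiltonian expression of the vacuum curvature from one 3-space to every event, without solving any evolution equation. No symmetry, analyticity or smallness is required.

The closed formulas concern algebraically special vacuum fields; we claim none for type I. We have not solved the constraints together with Eq. (3.1), and Eq. (4.5) does not say how far each ray extends in the maximal development. Null or non-aligned electromagnetic fields, and other kinds of matter, remain open.

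## APPENDIX A: TWO COUNTEREXAMPLES

Both examples have $\Lambda=0$.

**The shear condition is needed when $\Psi_2\neq0$.** On the 3-sphere take a left-invariant orthonormal frame with

$$
[e_2,e_3]=4e_1,\qquad [e_3,e_1]=e_2,\qquad [e_1,e_2]=e_3 .
$$

Then ${}^3\nabla_{e_i}e_j=\mu_i\,e_i\times e_j$ with $(\mu_i)=(-1,2,2)$, and ${}^3R_{ij}=\operatorname{diag}(8,-4,-4)$.

Put $K=a\,e_2\otimes e_2$, with $a\neq0$ a real constant. The scalar curvature vanishes, $K$ has rank one and constant trace, and $K$ is divergence-free. So the constraints hold. Equation (2.1) gives

$$
\mathcal Q=(4-ia)\operatorname{diag}(2,-1,-1).
$$

The data are of type D, with $s=\pm e_1$. Since $e_1$ is a Killing field of $g$, both directions have $\sigma=a/(2\sqrt2)\ne0$.

At a small proper time $t$ from $\Sigma$, Eq. (2.9) gives $\Psi_0=3\sqrt2\,\sigma\Psi_2\,t+O(t^2)$, while $\Psi_1=O(t)$. Each double root of the quartic (2.6) therefore splits into the two roots $\pm(-\Psi_0/6\Psi_2)^{1/2}+O(t)$. The development is of type I for small $t\neq0$.

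**The condition $\mathcal Q\ne0$ is needed in Theorem 3(a).** Take the standard data for colliding plane waves [19] on a slab of finite width. They consist of two smooth plane waves of small amplitude $\varepsilon$ moving towards each other, separated by a flat region. Every point is of type N or O, so $\mathcal Q^3=0$.

The solution depends smoothly on $\varepsilon$ on compact sets, and to first order the two waves superpose. At an event where both first-order wave profiles are nonzero, $\Psi_0$ and $\Psi_4$ are exactly of order $\varepsilon$, while the other Weyl scalars are $O(\varepsilon^2)$. Equation (2.7) then shows that $I$ is exactly of order $\varepsilon^2$ and that $J=O(\varepsilon^4)$. Hence $\mathcal D\ne0$ there for small $\varepsilon\ne0$.
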